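\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Existence of the circular pleat]{Existence of the circular pleat on annuli of arbitrary width}
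\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circular pleat is obtained by folding a paper annulus along concentric circles, alternately as mountains and valleys. Its existence as a piecewise smooth isometric embedding was known for narrow annuli, whose width is chosen after the number of creases. We prove that it exists for any number of equally spaced creases, as soon as their spacing is smaller than a universal multiple of the radius of the hole, and that it can be reached from the flat state by a continuous motion. We also fold a full disc along infinitely many concentric circles.
\end{abstract}

\maketitle

\section{Introduction}

A sheet of paper bends easily and hardly stretches, so its shapes are commonly modelled by isometries of a planar domain that are smooth away from a set of creases. The model is very rigid, and a pattern that folds on the table need not admit any such isometry. Two examples go back to the course taught by Albers at the Bauhaus in the late 1920s. In the first one the sheet is pleated along concentric squares, in the second one along concentric circles around a hole. Both spring into a saddle. Demaine, Demaine, Hart, Price, and Tachi \cite{DDHPT} proved that the square model cannot be folded without additional creases. They left open the existence of the circular model, the \emph{circular pleat}, which they expected to hold.

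In this paper we prove that the circular pleat exists on every annulus, however wide, if the pleating is fine enough. The required fineness is a universal constant.

The local geometry of a curved crease is classical, see \cite{DD,FT,Huffman}. An annulus with one circular crease was studied by asymptotic and numerical methods in \cite{DDMS}. Dias and Santangelo \cite{DS} derived a recursion from one crease to the next and its formal continuum limit, and found open pleats of helicoidal shape. The best existence result that we know of is due to Alese \cite{Alese}, who showed that a proper fold can be propagated to any finite number of rescaled copies of the crease, provided they are close enough to it. This gives folded annuli with any number of creases. The spacing is however chosen after the number of creases, so that the width of the annulus cannot be prescribed. The same paper points out why infinitely many creases are harder to treat.

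To describe our result, let $r$ be the radius of the hole and let the circles of the pattern have radii
\begin{equation}\label{equal}
r,\quad r+s,\quad r+2s,\quad\dots,\quad r+ns.
\end{equation}
We show (see Corollary~\ref{cor}) that there is $\delta>0$ such that, if $s\le\delta r$, then for \emph{every} $n$ the annulus can be moved continuously from its flat state through isometric embeddings that are smooth between the circles and folded at every point of each interior circle. At the end of the motion the fold angle along the outermost crease exceeds a positive constant independent of $n$, $r$, and $s$. This is deduced from Theorem~\ref{main}, in which the spacing may vary slowly and a whole disc is folded along circles that accumulate at its centre. Our value of $\delta$ is not explicit, and we make no claim about coarser patterns.

Our approach comes from the work of Freddi, Hornung, Mora, and Paroni \cite{FHMP} on inextensible ribbons with boundary conditions (see \cite{Savare} for curved reference configurations). There a curvature tensor with negative determinant is realized by a rapid alternation of two rank-one tensors of opposite signs. Isometries are then built from framed curves, whose end conditions are restored by a correction in a finite dimensional space, following Hornung \cite{Hornung}. We regard the pleat as an alternation of this kind: even and odd rings carry two families of rulings and are bent in opposite senses. We build each ring from a framed curve, and we use the finite dimensional correction to keep the annulus closed during the motion.

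The main new difficulty is that the two phases cannot be prescribed freely, since each ring determines the next one. If $a_j$ is the slope of the rulings in the $j$-th ring, as a function of the angle, and $h_j$ is the logarithmic width of that ring, then for small fold angles the recursion has the form
\begin{equation}\label{leap}
\frac{a_{j+1}-a_{j-1}}{2h_j}=a_j''+\text{lower order terms}.
\end{equation}
This is Richardson's scheme for the heat equation. As an initial value problem it is unstable and loses two derivatives at each step, so propagation from one crease gives no control on many creases. We solve instead for all the rings at once. The difference operator in \eqref{leap} is then skew-symmetric, which gives uniform estimates; the stabilizing effect of treating this scheme as a boundary value problem is known in numerical analysis \cite{CP}. The lower order terms are not small. However, the continuum limit of \eqref{leap} is turned by a substitution of Cole--Hopf type into one backward and one forward heat equation. This provides an explicit solution and shows that it is nondegenerate. A fixed point argument then yields exact solutions. Their fold angles decay towards the centre, and this forces the surface to close up.\bigskip

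\noindent
{\bf Plan of the paper.} Section~\ref{setting} describes rings and creases through framed curves and states the results. In Section~\ref{rulings} we derive the equations for the rulings and study their continuum limit. We solve them in Section~\ref{solution}. The folded disc is assembled in Section~\ref{disc}, and the motion is constructed in Section~\ref{motion}.\bigskip

\noindent
{\bf Notation.} We identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$ and set $\T=\R/2\pi\Z$, $e_r(\theta)=(\cos\theta,\sin\theta)$, $e_\theta=e_r'$, and $\sigma_j=(-1)^j$. A prime is a derivative in the angular variable, and $\|\cdot\|$ is the norm of $L^2(\T)$. Matrices carry the operator norm. The letter $C$ denotes absolute constants.

\section{The pleated sheet and the main result}\label{setting}

A \emph{pattern} is a sequence of radii $1=r_0>r_{-1}>r_{-2}>\dots>0$ that is either finite, or infinite and tending to zero. We set
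$$
\rho_j=\log r_j,\quad h_j=\rho_{j+1}-\rho_j,\quad C_j=\{|x|=r_j\},\quad S_j=\{r_j\le|x|\le r_{j+1}\}.
$$
The sheet is the annulus $\Omega_n=\{r_{-n}\le|x|\le1\}$ with $n\geq2$, or the closed unit disc $\Omega_\infty$. Its creases are the circles $C_j$ with $-n<j<0$. The pattern is \emph{$\delta$-fine} if
\begin{equation}\label{fine}
h_j\le\delta\quad\text{and}\quad|h_{j+1}-h_j|\le\delta\min\{h_j,h_{j+1}\}
\end{equation}
whenever these quantities are defined.

\begin{definition}
A \emph{pleated folding} of $\Omega_n$, $2\le n\le\infty$, is a continuous injective map $y:\Omega_n\to\R^3$ such that:
\begin{enumerate}[(i)]
\item on each closed ring $S_j\subset\Omega_n$ the map $y$ is of class $C^\infty$ and $\nabla y^T\nabla y=I$;
\item at each point of a crease $C_j$, the angle between the two one-sided values $\nu_{j-1}$, $\nu_j$ of the normal $\partial_1y\times\partial_2y$ lies in $(0,\pi)$; we call it the \emph{fold angle};
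\item the sign of $(\nu_{j-1}\times\nu_j)\cdot\partial_\theta y$ alternates with $j$.
\end{enumerate}
For $n<\infty$, a \emph{folding motion} is a family $(y_t)_{t\in[0,1]}$, continuous in $C^\infty(S_j;\R^3)$ for each ring, such that $y_0(x)=x$ and $y_t$ is a pleated folding of $\Omega_n$ for all $t>0$.
\end{definition}

\subsection{Framed curves}
For $\xi\in\R^2$ let $A(\xi)=e_3\otimes\xi-\xi\otimes e_3$. A \emph{framed curve along $C_j$ with strain} $\xi\in C^\infty(\T;\R^2)$ is a solution $(\gamma,F):\R\to\R^3\times SO(3)$ of
\begin{equation}\label{frame}
\gamma'=r_jFe_\theta,\qquad F'=FA(\xi).
\end{equation}
It is unique up to a rigid motion, and it need not be periodic. If $\xi=\mu e_\theta+\tau e_r$ and $T=Fe_\theta$, $B=Fe_r$, $\nu=Fe_3$, the second equation reads
\begin{equation}\label{darboux}
T'=-B+\mu\nu,\qquad B'=T+\tau\nu,\qquad \nu'=-\mu T-\tau B.
\end{equation}
The \emph{frame} of an isometry $y$ is $(\partial_1y\,|\,\partial_2y\,|\,\partial_1y\times\partial_2y)$. We shall write strains as $\e\xi$, with an amplitude $\e\in\R$.

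Suppose that $\xi\cdot e_\theta$ never vanishes. The outward half-line that starts from $r_je_r(\theta)$ and is orthogonal to $\xi(\theta)$ meets $C_{j+1}$ transversally at a point $r_{j+1}e_r(\Theta(\theta))$, where $\Theta$ is smooth and $|\Theta(\theta)-\theta|<\pi/2$. The segment between these two points is called a \emph{ruling}. We say that $\xi$ \emph{crosses} $S_j$ if, in addition, $\Theta'>0$ everywhere. In this case we define $\tilde\xi$ by
\begin{equation}\label{transport}
\tilde\xi(\Theta)\,\Theta'=\xi.
\end{equation}
The following lemma adapts the construction in \cite[Section~4]{FHMP} to a ring.

\begin{lemma}\label{ring}
If $\xi$ crosses $S_j$, then the rulings foliate $S_j$. Every framed curve along $C_j$ with strain $\e\xi$ extends to a smooth isometry of the universal cover of $S_j$ whose frame is constant on the rulings. Along $C_{j+1}$ this isometry has strain $\e\tilde\xi$.
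\end{lemma}

\begin{proof}
Let $b=r_{j+1}e_r(\Theta)-r_je_r$ and $\Phi(\theta,s)=r_je_r(\theta)+sb(\theta)$ for $s\in[0,1]$. The function $|\Phi|$ is strictly increasing in $s$. The determinant of $(\partial_s\Phi\,|\,\partial_\theta\Phi)$ is affine in $s$, and it equals $r_j\,b\cdot e_r>0$ at $s=0$ and $r_{j+1}\Theta'\,b\cdot e_r(\Theta)>0$ at $s=1$. Hence $\Phi:\T\times[0,1]\to S_j$ is a covering map. It is one-to-one over $C_j$, so it is a diffeomorphism.

Set $y(\Phi(\theta,s))=\gamma(\theta)+sF(\theta)b(\theta)$. Since $F'b=\e(\xi\cdot b)\nu=0$, we have $\nabla(y\circ\Phi)=F\nabla\Phi$. Thus $y$ is an isometry with frame $F(\theta)$ at $\Phi(\theta,s)$. The last assertion follows from the chain rule.
\end{proof}

The next lemma is the classical rule for a curved crease \cite{DD,FT}. For $\xi=\mu e_\theta+\tau e_r$ we set
\begin{equation}\label{crease}
J_\e\xi=-\mu e_\theta+\Big(\tau-\frac{2\mu'}{1+\e^2\mu^2}\Big)e_r.
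\end{equation}

\begin{lemma}\label{fold}
Let $(\gamma,F)$ have strain $\e\xi$ and let $\varphi=-2\arctan(\e\mu)$. Define $\hat F$ by
$$
\hat T=T,\qquad \hat B=\cos\varphi\,B+\sin\varphi\,\nu,\qquad\hat\nu=-\sin\varphi\,B+\cos\varphi\,\nu.
$$
Then $(\gamma,\hat F)$ is a framed curve with strain $\e J_\e\xi$.
\end{lemma}

\begin{proof}
Since $\e\mu=-\tan(\varphi/2)$, equations \eqref{darboux} give $T'\cdot\hat B=-1$, $T'\cdot\hat\nu=-\e\mu$, and $\hat B'\cdot\hat\nu=\e\tau+\varphi'$.
\end{proof}

Accordingly, a finite or infinite sequence $(\xi_j)_{j\le0}$ is called an \emph{$\e$-chain} if, for each of its indices $j<0$, the field $\xi_j$ crosses $S_j$ and $\xi_{j+1}=J_\e\tilde\xi_j$. This notion makes sense for $\e=0$, too.

\subsection{The main results}

\begin{theorem}\label{main}
For every $\eta\in(0,1)$ there are $\delta,\e_0>0$ such that the following holds for every infinite $\delta$-fine pattern and every $\e\in(0,\e_0]$:
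\begin{enumerate}[(i)]
\item {\rm (folded state)} the disc has a pleated folding $y$ whose fold angle along $C_j$ lies between $C^{-1}\e r_j^{3+\eta}$ and $C\e r_j^{3-\eta}$;
\item {\rm (folding motion)} for every finite $n\geq2$ there is a folding motion of $\Omega_n$ that ends at $y|_{\Omega_n}$, up to a rigid motion.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There are absolute constants $\delta,\alpha>0$ such that every finite $\delta$-fine pattern has a folding motion, at the end of which the fold angle along the outermost crease is at least $\alpha$. After rescaling, this applies to the radii \eqref{equal} for every $n\ge2$, provided $s\le\delta r$.
\end{corollary}

\begin{proof}
Continue the pattern inwards with constant $h_j$ and apply Theorem~\ref{main} with $\eta=1/2$ and $\e=\e_0$. For three consecutive radii $R$, $R+s$, $R+2s$ with $s\le\delta R$ we have $h_{j+1}<h_j\le\delta$ and
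$$
h_j-h_{j+1}=\log\frac{(R+s)^2}{R(R+2s)}\le\frac sR\cdot\frac{s}{R+2s}\le\delta h_{j+1}.\qedhere
$$
\end{proof}

\section{Equations for the rulings}\label{rulings}

This section and the next one are devoted to the following result.

\begin{proposition}\label{chains}
For every $\eta\in(0,1)$ there are $\delta,\e_0>0$ with the following property. For every infinite $\delta$-fine pattern there is a connected set
$$
\Sigma\subset[0,\e_0]\times\prod_{j\le0}C^\infty(\T;\R^2)
$$
that projects onto $[0,\e_0]$, such that for all $(\e,(\xi_j))\in\Sigma$:
\begin{enumerate}[(i)]
\item $(\xi_j)$ is an $\e$-chain;
\item $\xi_j=\sigma_ju_j(e_\theta+q_je_r)$, where $|q_j|\le C$, $q_j(0)=0$, and $C^{-1}r_j^{3+\eta}\le u_j\le Cr_j^{3-\eta}$;
\item $\sum_{j<0}|u_{j+1}(0)-u_j(0)|\le C$.
\end{enumerate}
The number $\e_0$ can be taken arbitrarily small.
\end{proposition}

We add auxiliary rings outside the disc by setting $h_j=h_{-1}$ for $j\geq0$. From now on $(h_j)_{j\in\Z}$ satisfies \eqref{fine} with $\delta\le1/10$, and $\rho_j\to\pm\infty$ as $j\to\pm\infty$.

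\subsection{Change of variables}
Our unknown is a sequence $a=(a_j)_{j\in\Z}$ of odd functions on $\T$. The rulings of $S_j$ will join $r_je_r(\phi_j(x))$ to $r_{j+1}e_r(\psi_j(x))$, where
$$
\phi_j(x)=x+\tfrac12h_ja_j(x),\qquad\psi_j(x)=x-\tfrac12h_ja_j(x).
$$
We shall only consider sequences with $|a_j|\le C$ and $h_j|a_j'|\le C\delta^{1/2}$, so that $\phi_j$ and $\psi_j$ are diffeomorphisms of $\T$ for small $\delta$. Let
$$
Q(h,a)=\frac{\sin ha}{e^h-\cos ha},\qquad H(h,a)=\frac1h\log\frac{e^h-\cos ha}{e^h\cos ha-1}.
$$
For bounded $a$ these functions extend smoothly across $h=0$, with
\begin{equation}\label{QH}
Q(h,a)=a-\tfrac h2(a+a^3)+O(h^2),\qquad\partial_aH(h,a)=2a+O(h),
\end{equation}
and $H(h,0)=0$. We define
\begin{gather*}
q_j=Q(-h_j,a_j)\circ\phi_j^{-1},\qquad p_{j+1}=Q(h_j,a_j)\circ\psi_j^{-1},\qquad g_j=\tfrac12(p_j+q_j),\\
\Lambda_j=\frac{\phi_j'}{\psi_j'}\,e^{h_jH(h_j,a_j)},\qquad G_j^-=(g_j\circ\phi_j)\,\phi_j',\qquad G_j^+=(g_{j+1}\circ\psi_j)\,\psi_j'.
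\end{gather*}
The functions $q_j$ and $p_{j+1}$ describe the slopes of a ruling at its two ends. Indeed, the vector $e^{h_j}e_r(\psi_j)-e_r(\phi_j)$, rotated by $\pi/2$, equals
\begin{equation}\label{ends}
(e^{h_j}\cos h_ja_j-1)\,(e_\theta+q_je_r)\circ\phi_j=(e^{h_j}-\cos h_ja_j)\,(e_\theta+p_{j+1}e_r)\circ\psi_j,
\end{equation}
and both scalar factors are positive for small $\delta$.

For $j\le0$ let $u_j$ solve
\begin{equation}\label{u}
u_j'=g_j\,u_j(1+\e^2u_j^2),\qquad u_j(0)=\prod_{i=j}^{-1}\Lambda_i(0)^{-1},
\end{equation}
and let $u_j=0$ for $j>0$. We shall see in Lemma~\ref{decay} that, in the cases of interest, $u_j$ is globally defined, even, and periodic. The system to be solved is
\begin{equation}\label{system}
(\log\Lambda_j)'=G_j^+-G_j^-+\e^2(u_j\circ\phi_j)^2\big(\Lambda_j^2G_j^+-G_j^-\big),\qquad j\in\Z.
\end{equation}

\begin{lemma}\label{equiv}
If $a$ is a smooth solution of \eqref{system}, then $\xi_j=\sigma_ju_j(e_\theta+q_je_r)$, $j\le0$, is an $\e$-chain.
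\end{lemma}

\begin{proof}
Let $j<0$. By \eqref{u} and \eqref{system}, both $\Lambda_j\,(u_j\circ\phi_j)$ and $u_{j+1}\circ\psi_j$ solve $z'=G_j^+z(1+\e^2z^2)$. They agree at $x=0$, hence everywhere. By \eqref{ends} the field $\xi_j$ crosses $S_j$ with $\Theta=\psi_j\circ\phi_j^{-1}$, and \eqref{transport} becomes
$$
\tilde\xi_j=\sigma_ju_{j+1}(e_\theta+p_{j+1}e_r).
$$
Finally, \eqref{crease} and \eqref{u} give $J_\e\tilde\xi_j=-\sigma_ju_{j+1}\big(e_\theta+(2g_{j+1}-p_{j+1})e_r\big)=\xi_{j+1}$.
\end{proof}

Since $(\log\Lambda_j)'=h_ja_j''/(\phi_j'\psi_j')+h_j\partial_aH(h_j,a_j)a_j'$, system \eqref{system} is equivalent to
\begin{equation}\label{semilinear}
a_j''=\FF_j(\e,a),
\end{equation}
where
$$
\FF_j=\phi_j'\psi_j'\Big(\frac{G_j^+-G_j^-}{h_j}-\partial_aH(h_j,a_j)a_j'+\e^2(u_j\circ\phi_j)^2\,\frac{\Lambda_j^2G_j^+-G_j^-}{h_j}\Big).
$$
The function $\FF_j$ is odd. It involves only finitely many $a_i$, and for $k\geq1$ it depends continuously in $C^{k-1}(\T)$ on $\e$ and on these $a_i\in C^k(\T)$.

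\subsection{The continuum limit}
For two functions $a$, $b$ on $\T$ let
$$
N(a,b)=2aa'+\tfrac12(a+b)(a+b)'+\tfrac12(a+a^3-b-b^3),
$$
and for a sequence $a$ let
$$
(Da)_j=\frac{a_{j+1}-a_{j-1}}{2h_j},\qquad\NN(a)_j=\tfrac12N(a_j,a_{j-1})+\tfrac12N(a_j,a_{j+1}).
$$
Lemma~\ref{consistency} will show that $\FF(\e,a)$ is close to $Da-\NN(a)$. We are thus led to study the following system for an even phase $a^+(\rho,\theta)$ and an odd phase $a^-(\rho,\theta)$:
\begin{equation}\label{cont}
\partial_\rho a^\mp=(a^\pm)''+N(a^\pm,a^\mp).
\end{equation}
Compare \cite{DS} for a formal continuum theory at finite fold angles. With $a^\pm=g\pm d$, system \eqref{cont} reads
\begin{equation}\label{gd}
\partial_\rho g=(g'+2g^2+d^2)',\qquad \partial_\rho d=-d''-2(gd)'-d-3g^2d-d^3.
\end{equation}
For arbitrary smooth functions $\ell$ and $d$, set $g=\ell'$ and
$$
E_1=\partial_\rho\ell-g'-2g^2-d^2,\qquad E_2=\partial_\rho d+d''+2(gd)'+d+3g^2d+d^3.
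$$
Direct differentiation shows that $w=e^\ell d$ and $U=e^{2\ell}$ satisfy
\begin{equation}\label{hopf}
\partial_\rho w+w''+w=e^\ell(dE_1+E_2),\qquad\partial_\rho U-U''-2w^2=2UE_1.
\end{equation}
Both left-hand sides vanish for
$$
w_*=e^{3\rho}\sin2\theta,\qquad U_*=e^{6\rho}P(\theta),\qquad P(\theta)=\tfrac16-\tfrac1{22}\cos4\theta>0.
$$
Therefore the odd functions
$$
g_*=\frac{P'}{2P},\qquad d_*=\frac{\sin2\theta}{\sqrt P}
$$
form a stationary solution of \eqref{gd}, and $g_*'+2g_*^2+d_*^2=3$. In particular $g_*'(0)=3$. Our approximate solution is the alternating sequence
$$
\bar a_j=g_*+\sigma_jd_*,
$$
which satisfies
\begin{equation}\label{abar}
D\bar a=0,\qquad\bar a''+\NN(\bar a)=0.
\end{equation}

\begin{lemma}\label{liouville}
Let $(\dot g,\dot d)\in L^\infty(\R;L^2(\T))^2$ be odd in $\theta$ and solve, in the sense of distributions, the linearization of \eqref{gd} at $(g_*,d_*)$. Then $\dot g=\dot d=0$.
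\end{lemma}

\begin{proof}
The first equation is $\partial_\rho\dot g=(\dot g'+4g_*\dot g+2d_*\dot d)'$. Since $\dot g$ is odd, there is a function $\dot\ell$ on $\R\times\T$, even in $\theta$, with
$$
\dot\ell'=\dot g,\qquad\partial_\rho\dot\ell=\dot g'+4g_*\dot g+2d_*\dot d.
$$
The mean of $\dot\ell$ over $\T$ is Lipschitz in $\rho$, so $\|\dot\ell(\rho)\|\le c(1+|\rho|)$ for some $c$. The linearizations of $E_1$ and $E_2$ vanish on $(\dot\ell,\dot d)$. Linearizing \eqref{hopf} gives identities between linear differential operators with smooth coefficients, which we may apply to distributions. Hence $\dot w=\sqrt{U_*}\,(\dot d+d_*\dot\ell)$ and $\dot U=2U_*\dot\ell$ satisfy
$$
\partial_\rho\dot w+\dot w''+\dot w=0,\qquad\partial_\rho\dot U-\dot U''=4w_*\dot w.
$$
The function $\dot w$ is odd, and its $k$-th sine coefficient is a multiple of $e^{(k^2-1)\rho}$. Since $e^{-3\rho}\|\dot w(\rho)\|$ grows at most linearly on $\R$, only $k=2$ can occur. Thus $\dot w=\lambda w_*$ with $\lambda\in\R$. Then $\dot U-2\lambda U_*$ solves the heat equation and tends to zero in $L^2(\T)$ as $\rho\to-\infty$, so it vanishes. This means that $\dot\ell=\lambda$, whence $\dot g=0$ and $\dot d=0$.
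\end{proof}

\section{Solution of the equations}\label{solution}

Let $Y$ be the space of sequences $f=(f_j)_{j\in\Z}$ of odd functions in $L^2(\T)$ such that
$$
\|f\|_Y^2=\sup_{\rho\in\R}\ \sum_{|\rho_j-\rho|\le1}h_j\|f_j\|^2<\infty.
$$
We use the same symbol for sequences of functions without symmetry. Let $X$ be the space of sequences $v$ of odd functions in $W^{2,2}(\T)$ such that
$$
\|v\|_X=\|v''\|_Y+\|Dv\|_Y<\infty.
$$
By oddness, $\|v_j\|\le\|v_j'\|\le\|v_j''\|$. By \eqref{fine}, the shifts $j\mapsto j\pm1$ are uniformly bounded on $Y$. Moreover, in each window $\{j:|\rho_j-\rho|\le1\}$ the sum of the $h_j$ over the indices of either parity lies between $C^{-1}$ and $C$.

\begin{lemma}\label{energy}
For all $v\in X$,
\begin{equation}\label{basic}
\sup_j\|v_j'\|\le C\|v\|_X\qquad\text{and}\qquad\|v\|_X\le C\|Dv-v''\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
Each window contains an index $i$ of either parity with $\|v_i'\|\le C\|v\|_X$. The first inequality follows by summing the identity
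$$
\|v_{j+1}'\|^2-\|v_{j-1}'\|^2=-2h_j\big\langle(Dv)_j,v_{j+1}''+v_{j-1}''\big\rangle
$$
inside the window and using the Cauchy--Schwarz inequality.

For the second one fix $\rho\in\R$ and $\kappa\in(0,1)$. Let $\omega_j=e^{-\kappa|\rho_j-\rho|}$ and $z_j=\omega_jv_j$, and write $|f|_0^2=\sum_{j\in\Z}h_j\|f_j\|^2$. Since $|\omega_{j\pm1}-\omega_j|\le C\kappa h_j\omega_{j\pm1}$, we have
\begin{equation}\label{comm}
|Dz-\omega Dv|_0\le C\kappa|z|_0\le C\kappa|z''|_0<\infty.
\end{equation}
The series
$$
-\sum_jh_j\langle(Dz)_j,z_j''\rangle=\frac12\sum_j\big(\langle z_{j+1}',z_j'\rangle-\langle z_j',z_{j-1}'\rangle\big)
$$
telescopes to zero, because $\|z_j'\|\to0$ as $|j|\to\infty$. Hence $|Dz|_0^2+|z''|_0^2=|Dz-z''|_0^2$. If $\kappa$ is a small absolute constant, \eqref{comm} yields
$$
|\omega Dv|_0+|\omega v''|_0\le C|\omega(Dv-v'')|_0\le C\|Dv-v''\|_Y.
$$
It remains to take the supremum over $\rho$.
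\end{proof}

Let $K$ be the linearization of $\NN$ at $\bar a$, and let
$$
\LL v=Dv-v''-Kv.
$$
The form of $N$ and the bound $\sup_j\|v_j\|_{L^\infty}\le C\|v\|_X$ give $\|Kv\|_Y\le C\|v'\|_Y$ and
\begin{equation}\label{quadratic}
\|\NN(\bar a+v)-\NN(\bar a)-Kv\|_Y\le C\|v\|_X^2\qquad\text{if }\|v\|_X\le1.
\end{equation}

\begin{lemma}\label{inverse}
If $\delta$ is smaller than an absolute constant, then $\LL:X\to Y$ is bijective and $\|v\|_X\le C\|\LL v\|_Y$ for all $v\in X$.
\end{lemma}

\begin{proof}
Suppose that the estimate fails. Then there are $\delta_k\to0$, sequences $(h_j^k)_j$ that are $\delta_k$-fine, and elements $v^k$ of the corresponding spaces with $\|v^k\|_X=1$ and $\|\LL v^k\|_Y\to0$. We omit the index $k$. By \eqref{basic} and interpolation,
$$
1\le C\|\LL v\|_Y+C\|v'\|_Y\le C\|\LL v\|_Y+C\|v\|_Y^{1/2}.
$$
After shifting the indices by an even integer and translating $\rho$, we may therefore assume that $\rho_0=0$ and $\|v_0\|+\|v_1\|\geq C^{-1}$.

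Let $V^+$ and $V^-$ be the piecewise affine functions of $\rho$ that take the value $v_j$ at $\rho_j$, for even and for odd $j$, respectively. If $\sigma_j=\pm1$, then on $(\rho_{j-1},\rho_{j+1})$ we have
\begin{equation}\label{interp}
\partial_\rho V^\mp=\frac{2h_j}{h_{j-1}+h_j}(Dv)_j=\frac{2h_j}{h_{j-1}+h_j}\big(v_j''+(Kv)_j+(\LL v)_j\big).
\end{equation}
Thus $V^\pm$ is bounded in $L^\infty(\R;W^{1,2}(\T))$ and in $W^{1,2}_{\rm loc}(\R;L^2(\T))$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly with values in $L^2(\T)$. The limit pair is bounded, odd in $\theta$, and nonzero at $\rho=0$.

The fraction in \eqref{interp} tends to $1$ uniformly. Since $\|v_{i+1}-v_{i-1}\|\le2h_i^{1/2}$ for all $i$, on $(\rho_{j-1},\rho_{j+1})$ we have
$$
\|v_j-V^\pm\|+\|v_{j-1}-V^\mp\|+\|v_{j+1}-V^\mp\|\le C\delta_k^{1/2}.
$$
We multiply \eqref{interp} by a test function, move the angular derivatives onto it, and let $k\to\infty$. It follows that the limit pair solves the linearization of \eqref{cont} at $g_*\pm d_*$. This contradicts Lemma~\ref{liouville}, and the estimate is proved.

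To prove surjectivity, assume first that $(h_j)$ is periodic with an even period. On sequences with that period, $\LL$ is a compact perturbation of the isomorphism $v\mapsto-v''$. Being injective, it is bijective. In the general case, given $f\in Y$, we extend $(h_j,f_j)_{-k\le j<k}$ by reflection of the index to a sequence of period $4k$. Condition \eqref{fine} is preserved, and for large $k$ the new right-hand side has norm at most $C\|f\|_Y$. The periodic solutions are therefore uniformly bounded. A subsequence converges weakly in $W^{2,2}(\T)$ for each $j$, and the limit $v$ belongs to $X$ and solves $\LL v=f$.
\end{proof}

We turn to the nonlinear terms. Let $a=\bar a+v$ with $\|v\|_X\le1$, and let $m_j=1+\sum_{|i-j|\le1}\|a_i''\|$. Then, for $|i-j|\le1$,
\begin{equation}\label{m}
|a_i|\le C,\qquad|a_i'|\le Cm_j,\qquad\|m\|_Y\le C,\qquad h_jm_j\le Ch_j^{1/2}\le C\delta^{1/2}.
\end{equation}
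In particular the definitions of Section~\ref{rulings} apply, and
\begin{equation}\label{Lambda}
|p_j|+|q_j|+|G_j^\pm|\le C,\qquad|\Lambda_j-1|\le Ch_jm_j,\qquad|\phi_j'\psi_j'-1|\le C\delta.
\end{equation}

\begin{lemma}\label{decay}
Let $\eta\in(0,1)$. If $\|v\|_X$, $\delta$, and $|\e|$ are smaller than a constant depending only on $\eta$, then for $j\le0$ the solution of \eqref{u} is an even function on $\T$, and
$$
C^{-1}r_j^{3+\eta}\le u_j\le Cr_j^{3-\eta},\qquad\sum_{j<0}|u_{j+1}(0)-u_j(0)|\le C.
$$
\end{lemma}

\begin{proof}
Since $a_i(0)=0$ and $g_*'(0)=3$, we have
$$
\log\Lambda_i(0)=h_i\big(3+\sigma_id_*'(0)+v_i'(0)\big)+O(h_i^2m_i^2).
$$
We sum over $j\le i<0$. Grouping consecutive terms, \eqref{fine} gives $|\sum\sigma_ih_i|\le\delta(1+|\rho_j|)$. The terms containing $v_i'(0)$ and $m_i$ are estimated window by window. We obtain
$$
|\log u_j(0)-3\rho_j|\le C(\|v\|_X+\delta)(1+|\rho_j|)\le\eta(1+|\rho_j|).
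$$
Equation \eqref{u} integrates to
$$
\frac{u_j(\theta)}{\sqrt{1+\e^2u_j(\theta)^2}}=\frac{u_j(0)}{\sqrt{1+\e^2u_j(0)^2}}\,\exp\int_0^\theta g_j.
$$
The right-hand side is even, periodic, and bounded by $C$, because $g_j$ is odd and bounded. For small $\e$ this defines $u_j$ globally and shows that it is comparable to $u_j(0)$. Finally $|u_{j+1}(0)-u_j(0)|\le Ch_jm_jr_j^2$ by \eqref{Lambda}, and the sum of these terms is bounded by \eqref{m}.
\end{proof}

\begin{lemma}\label{consistency}
Under the assumptions of Lemma~\ref{decay}, the remainder $\GG(\e,a)=\FF(\e,a)-Da+\NN(a)$ satisfies
$$
\|\GG(\e,a)\|_Y\le C(\delta^{1/2}+\e^2).
$$
\end{lemma}

\begin{proof}
Fix $j$. In the next four displays we write $h$, $a$, $b$, $c$ for $h_j$, $a_j$, $a_{j+1}$, $a_{j-1}$, and $\approx$ denotes equality up to a function bounded by $C\delta^{1/2}hm_j$. The point $x^+=\phi_{j+1}^{-1}(\psi_j(x))$ satisfies $|x^+-x|\le Ch$ and, by \eqref{fine} and \eqref{m},
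$$
x^+-x=-\tfrac12\big(ha(x)+h_{j+1}b(x^+)\big)=-\tfrac h2(a+b)(x)+O(\delta^{1/2}h).
$$
Moreover, $|b(x^+)-b(x)-b'(x)(x^+-x)|\le Ch^{3/2}\|b''\|$. Hence $b(x^+)\approx b-\frac h2(a+b)b'$. By \eqref{QH},
\begin{align*}
2G_j^+&=\big(Q(h,a)+Q(-h_{j+1},b(x^+))\big)\big(1-\tfrac h2a'\big)\\
&\approx a+b-\tfrac h2\big((a+b)(a+b)'+a+a^3-b-b^3\big),
\end{align*}
that is,
$$
2G_j^+\approx a+b-h\big(N(a,b)-2aa'\big).
$$
The same computation with $x^-=\psi_{j-1}^{-1}(\phi_j(x))$, in which all widths change sign, gives
$$
2G_j^-\approx a+c+h\big(N(a,c)-2aa'\big).
$$
We subtract, use \eqref{QH} once more, and return to the notation for sequences:
$$
\Big|\frac{G_j^+-G_j^-}{h_j}-\partial_aH(h_j,a_j)a_j'-(Da)_j+\NN(a)_j\Big|\le C\delta^{1/2}m_j.
$$
Since $Da=Dv$, the sequence $(G_j^+-G_j^-)/h_j$ is bounded by $C$ in $Y$. By \eqref{Lambda} so is $(\Lambda_j^2G_j^+-G_j^-)/h_j$. The claim now follows from the definition of $\FF$, the bound $u_j\le C$, and the last inequality in \eqref{Lambda}.
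\end{proof}

We shall use the following theorem of Browder \cite{Browder}. If $\BB$ is a nonempty compact convex subset of a Banach space and $\mathcal T:[0,\e_0]\times\BB\to\BB$ is continuous, then $\{(\e,v):\mathcal T(\e,v)=v\}$ contains a connected set that projects onto $[0,\e_0]$.

\begin{proof}[Proof of Proposition~\ref{chains}]
By \eqref{abar}, equation \eqref{semilinear} for $a=\bar a+v$ is equivalent to
$$
\LL v=\RR(\e,v):=\NN(\bar a+v)-\NN(\bar a)-Kv-\GG(\e,\bar a+v).
$$
Let $\BB=\{v\in X:\|v\|_X\le\beta\}$ and $\mathcal T=\LL^{-1}\RR$, with $\beta$, $\delta$, $\e_0$ so small that the previous lemmas apply. Together with \eqref{quadratic} they give
$$
\|\mathcal T(\e,v)\|_X\le C(\beta^2+\delta^{1/2}+\e_0^2)\qquad\text{on }[0,\e_0]\times\BB.
$$
Choosing first $\beta$ and then $\delta$ and $\e_0$, we make the right-hand side smaller than $\beta$.

We give $\BB$ the topology of convergence of each component in $C^1(\T)$. Since $h_j^{1/2}\|v_j''\|\le\beta$, this topology is induced by the norm $\sum_j2^{-|j|}h_j^{1/2}\|v_j\|_{C^1}$, and $\BB$ is compact. Let $(\e^k,v^k)\to(\e,v)$. Each component of $\RR(\e^k,v^k)$ converges uniformly, so every limit point $z\in\BB$ of $\mathcal T(\e^k,v^k)$ solves $\LL z=\RR(\e,v)$. As $\LL$ is injective, $z=\mathcal T(\e,v)$. Thus $\mathcal T$ is continuous.

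Browder's theorem provides a connected set of solutions of \eqref{semilinear} that projects onto $[0,\e_0]$. If all the maps $(\e,a)\mapsto a_j$ are continuous from this set into $C^k(\T)$, then by \eqref{semilinear} they are continuous into $C^{k+1}(\T)$. By induction they are continuous into $C^\infty(\T)$, and so are the maps $(\e,a)\mapsto\xi_j=\sigma_ju_j(e_\theta+q_je_r)$. Let $\Sigma$ be the image of the connected set. Properties (i)--(iii) follow from Lemmas~\ref{equiv} and~\ref{decay}, from \eqref{Lambda}, and from the oddness of $q_j$.
\end{proof}

\section{The folded disc}\label{disc}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(i)]
Let $(\e,(\xi_j))\in\Sigma$ with $\e>0$. For each $j<0$, Lemma~\ref{ring} gives an isometry of the universal cover of $S_j$ with strain $\e\xi_j$ along $C_j$, determined up to a rigid motion. Since $(\xi_j)$ is an $\e$-chain, we can choose these motions successively so that adjacent isometries agree along their common crease and their frames are related as in Lemma~\ref{fold}. We obtain a continuous map $y$ on the universal cover of the punctured disc. Across $C_j$ its frame $F$ turns about the tangent of the crease by the angle
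\begin{equation}\label{angle}
\varphi_j=2\sigma_j\arctan(\e u_j).
\end{equation}
Thus mountains and valleys alternate, and the fold angles satisfy the required bounds.

We show that $y$ closes up. The strains are periodic, so $y(r,\theta+2\pi)=Ry(r,\theta)+b$ and $F(r,\theta+2\pi)=RF(r,\theta)$ on each ring, for some $R\in SO(3)$ and $b\in\R^3$. The matching along the creases shows that $(R,b)$ is the same for all rings. Along $C_j$, equations \eqref{frame} give
$$
|R-I|\le\e\int_0^{2\pi}|\xi_j|\,d\theta\le C\e r_j^2.
$$
Letting $j\to-\infty$ we get $R=I$. Then $|b|\le2\pi r_j$ for all $j$, so $b=0$. Hence $y$ is defined on the punctured disc. It is Lipschitz, so it extends to the centre.

It remains to prove injectivity. Since $q_j(0)=0$, the ray $\theta=0$ is a union of rulings. Along this ray $F$ changes only at the creases, by rotations about one fixed axis. By \eqref{angle} and Proposition~\ref{chains}, any sum of consecutive angles $\varphi_j(0)$ is bounded in modulus by
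$$
2\e\sup_{j\le0}u_j(0)+2\e\sum_{j<0}|u_{j+1}(0)-u_j(0)|\le C\e.
$$
The oscillation of $F$ on each ring is at most $C\e$ as well, because $F$ is constant on rulings and $|\xi_j|\le C$. For $\e_0$ small we conclude that
\begin{equation}\label{osc}
|F(x)-F(\tilde x)|\le\tfrac14
\end{equation}
for all $x,\tilde x\neq0$, with either value on the creases. Since the disc is convex, integration along segments gives $|y(x)-y(\tilde x)|\geq\frac34|x-\tilde x|$.
\end{proof}

\begin{remark}
By Lemma~\ref{fold}, the osculating plane of a crease bisects the two tangent planes. Up to a sign independent of $j$, the torsion of $y(C_j)$ is therefore $\e r_j^{-1}u_j\,\sigma_j(q_j-p_j)/2$. For small $\beta$ and $\delta$ the function $\sigma_j(q_j-p_j)/2$ is uniformly close to $d_*$. So the torsion of each crease changes sign at least four times, as it does on the rim of a saddle.
\end{remark}

\section{Motions from the flat state}\label{motion}

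The set $\Sigma$ is connected, but we do not know that it contains a path. We obtain one by interpolating between nearby strains on the inner circle of $\Omega_n$. The interpolated framed curves are no longer closed, and we correct them in a finite dimensional space as in \cite[Lemma~3.2]{FHMP} and \cite{Hornung}. The closing conditions degenerate at the flat state, so they have to be rescaled first.

Fix $n<\infty$. A pair $(\e,\xi)\in\R\times C^\infty(\T;\R^2)$ is \emph{regular} if $\xi$ is the first element of an $\e$-chain $(\xi_j)_{-n\le j\le0}$. The operations \eqref{transport} and \eqref{crease} are continuous in $C^\infty$, and crossing a ring is an open condition. Hence the regular pairs form an open set. Lemmas~\ref{ring} and~\ref{fold} associate with a regular pair a map $y_{\e,\xi}$ on the universal cover of $\Omega_n$. We normalize it by requiring that it fix the point $r_{-n}e_r(0)$ and have frame $I$ there. On each ring it depends continuously on $(\e,\xi)$ in $C^\infty_{\rm loc}$, and $y_{0,\xi}(x)=x$.

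Let $(\gamma,F)$ be the framed curve along $C_{-n}$ with strain $\e\xi$ such that $\gamma(0)=0$ and $F(0)=I$. We set
$$
\EE(\e,\xi)=\Big(\frac{F_{31}}{\e},\ \frac{F_{32}}{\e},\ \frac{\gamma_3}{\e},\ \frac{F_{21}-F_{12}}{\e^2},\ \frac{\gamma_1}{\e^2},\ \frac{\gamma_2}{\e^2}\Big)\Big|_{\theta=2\pi}.
$$
The six numerators are local coordinates on $\R^3\times SO(3)$ near $(0,I)$. They are analytic functions of $\e\xi\in C^0(\T;\R^2)$ and vanish at zero. Reflection in the plane $\R^2$ shows that the first three are odd and the last three are even. Hence $\EE$ extends to a smooth map on $\R\times C^0(\T;\R^2)$.

Let $\ZZ$ be the set of regular pairs such that $\EE(\e,\xi)=0$, the map $y_{\e,\xi}$ and its frame are single-valued on $\Omega_n$, and the frame satisfies $|F-I|<1/2$. Near each of its points, $\ZZ$ coincides with the zero set of $\EE$. Any two points $x,\tilde x\in\Omega_n$ are joined in $\Omega_n$ by a path of length at most $\frac\pi2|x-\tilde x|$. For $(\e,\xi)\in\ZZ$ this gives
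$$
|y_{\e,\xi}(x)-y_{\e,\xi}(\tilde x)|\geq\big(1-\tfrac\pi4\big)|x-\tilde x|.
$$
The sign of $\xi\cdot e_\theta$ is preserved by \eqref{transport} and reversed by \eqref{crease}. Therefore $y_{\e,\xi}$ is a pleated folding whenever $(\e,\xi)\in\ZZ$ and $\e>0$.

\begin{lemma}\label{correction}
Let $(\e^0,\xi^0)\in\ZZ$. Every $(\e^1,\xi^1)\in\ZZ$ close enough to it is joined to it by a continuous path $(\e^t,\xi^t)$ in $\ZZ$ with $\e^t=(1-t)\e^0+t\e^1$.
\end{lemma}

\begin{proof}
We claim that $\partial_\xi\EE(\e^0,\xi^0)$ maps $C^\infty(\T;\R^2)$ onto $\R^6$. Recall that $\mu=\xi^0\cdot e_\theta$ never vanishes.

Assume first that $\e^0\neq0$. A variation $\hat\xi$ produces at $\theta=2\pi$ the infinitesimal rotation $\int_0^{2\pi}\omega$ and the displacement $\int_0^{2\pi}\gamma\times\omega$, where $\omega$ is the axial vector of $FA(\e^0\hat\xi)F^T$. Here $\omega$ is an arbitrary smooth periodic field orthogonal to $\nu$. If $(\lambda_1,\lambda_2)\in\R^3\times\R^3$ annihilates the range, then $\lambda_1+\lambda_2\times\gamma=f\nu$ for a smooth function $f$. We differentiate and multiply by $T$. By \eqref{darboux} this gives $\e^0\mu f=0$. Hence $f=0$ and $\lambda_2\times T=0$. As $T$ does not have a constant direction, $\lambda_2=0$, and then $\lambda_1=0$.

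Assume now that $\e^0=0$. Let $c(\theta)=r_{-n}(e_r(\theta)-e_r(0))$, and define $Z:[0,2\pi]\to\R^3$ by $Z(0)=0$ and $Z'=(\xi,\xi\cdot c)$. For $i,k\in\{1,2\}$, equations \eqref{frame} give
$$
F_{3i}=\e Z_i+O(\e^3),\qquad F_{ik}=\delta_{ik}-\e^2\int_0^\theta Z_iZ_k'+O(\e^4).
$$
Since $\gamma'=Fc'$ and $c(0)=c(2\pi)=0$, integration by parts yields
$$
\EE(0,\xi)=\Big(Z_1(2\pi),\ Z_2(2\pi),\ -Z_3(2\pi),\ \int(Z_1Z_2'-Z_2Z_1'),\ \int Z_1Z_3',\ \int Z_2Z_3'\Big),
$$
with integrals over $(0,2\pi)$. For $\xi=\xi^0$ we have $Z(2\pi)=0$. Up to an invertible linear map of $\R^6$, the derivative at $\xi^0$ is therefore
$$
\hat\xi\mapsto\Big(\int\omega,\ \int Z\times\omega\Big),\qquad\omega=(\hat\xi,\hat\xi\cdot c).
$$
If $(\lambda_1,\lambda_2)$ annihilates its range, then $\lambda_1+\lambda_2\times Z=f\,(c,-1)$ for a smooth function $f$. Differentiating and multiplying by $Z'$ we find $f\,\xi^0\cdot c'=0$. Hence $f=0$ and $\lambda_2\times Z'=0$. Since $\mu$ never vanishes, $\xi^0$ does not have a constant direction. So again $\lambda_1=\lambda_2=0$, and the claim is proved.

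Choose a six-dimensional space $E\subset C^\infty(\T;\R^2)$ on which the derivative is bijective. By the implicit function theorem, for $(\e,\xi)$ near $(\e^0,\xi^0)$ there is a unique small $\zeta(\e,\xi)\in E$ with $\EE(\e,\xi+\zeta(\e,\xi))=0$. It is continuous in $(\e,\xi)$ and vanishes on $\ZZ$. The required path is the image of the segment from $(\e^0,\xi^0)$ to $(\e^1,\xi^1)$ under $(\e,\xi)\mapsto(\e,\xi+\zeta(\e,\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(ii)]
Let $\Sigma_n$ be the image of $\Sigma$ under $(\e,(\xi_j))\mapsto(\e,\xi_{-n})$. It is connected and consists of regular pairs. By Section~\ref{disc}, and in particular by \eqref{osc}, its points with $\e>0$ belong to $\ZZ$. We call such a point \emph{accessible} if it is the end of a path in $\ZZ$ that starts on $\{\e=0\}$ and then stays in $\{\e>0\}$. The maps $y_{\e,\xi}$ along such a path form a folding motion. So we have to show that the set $\mathcal U$ of inaccessible points of $\Sigma_n\cap\{\e>0\}$ is empty.

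Let $(\e^0,\xi^0)\in\Sigma_n$ lie in the closure of $\mathcal U$. If $\e^0=0$, then $\EE(0,\xi^0)=0$ by continuity, so $(0,\xi^0)\in\ZZ$. By Lemma~\ref{correction} the nearby points of $\mathcal U$ would be accessible, which is absurd. Hence $\e^0>0$. By the same lemma, all points of $\Sigma_n$ near $(\e^0,\xi^0)$ are joined to each other by paths in $\ZZ\cap\{\e>0\}$. One of them is inaccessible, so all of them are.

We have shown that $\mathcal U$ is open and closed in $\Sigma_n$. It is not all of $\Sigma_n$, because $\Sigma_n$ meets $\{\e=0\}$. Therefore it is empty.
\end{proof}

\end{document}
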